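\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Exact and Global Desynchronization Thresholds]{Exact and Global Desynchronization Thresholds in Pulse-Coupled Oscillators with Partial Reset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulse-coupled oscillators with a convex rise function form clusters, and these break up when a sufficiently large fraction $c$ of the supra-threshold input survives the reset. Kirst and Timme bounded the critical fractions for two classes of rise functions and computed them for one logarithmic family. We give a necessary and sufficient condition for the stability of a cluster state that holds for every convex rise function. We also prove that desynchronization is global: above an explicit value of $c$, every orbit with distinct initial phases converges to the splay state. For the logarithmic family this value is optimal for all network sizes and couplings, and we determine exactly when the whole sequence of local bifurcations is a sequence of global ones. For one of the two classes of Kirst and Timme, which contains the convex conductance based leaky integrate-and-fire neuron, we locate the last bifurcation in a network of $N$ units up to $O(1/N)$. Finally, we show that convexity does not force large clusters to break up first: the $N-1$ bifurcations can occur in any order.
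\end{abstract}
\maketitle

\section{Introduction}

Fireflies, cardiac pacemaker cells and neurons communicate through brief signals, and networks of pulse-coupled oscillators are the usual idealization of this kind of interaction. Their behavior depends on the curvature of the \emph{rise function}, which describes how a free unit approaches its firing threshold. With excitatory all-to-all coupling, a concave rise function leads to synchrony \cite{MS90}. A convex one allows many cluster states to coexist with the asynchronous splay state.

Kirst, Geisel and Timme \cite{KGT,KT} discovered that the reset selects among these states. If a unit keeps a fraction $c$ of the input that exceeded its threshold, clusters disappear one after another as $c$ grows. The main theorem of Kirst and Timme \cite[Theorem 14]{KT} treats two classes of rise functions, called icpd and dcpd. It gives a sufficient and a necessary condition for a cluster to stay together, obtained from the worst and the best timing of the remaining pulses. In general there is a gap between the two. For a logarithmic family $U_b$ they coincide and yield $N-1$ critical values, with larger clusters failing first \cite[Proposition 16]{KT}. These results concern a cluster of fixed membership. Since the fragments of a cluster can be absorbed into new clusters, they do not show that the network becomes asynchronous.

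Global results are available for models without partial reset. Mauroy and Sepulchre proved convergence to phase-locked configurations by contraction in a $1$-norm, under an additional curvature assumption \cite{MS08,MHMS}. Continuum versions are studied in \cite{MS13,CDRZ}, and O'Keeffe \cite{OK} recently computed basins of synchrony for linear rise functions and for small networks with convex ones. In these finite networks, units that fire together remain together. With a partial reset, clusters both merge and split.

Here we take the actual pulse times and the merging of clusters into account. Section \ref{sec:model} describes the model. In section \ref{sec:local} we replace the two conditions of \cite{KT} by one exact stability criterion, valid for all convex rise functions (theorem \ref{thm:local}). Section \ref{sec:global} proves, again for all convex rise functions, that above explicit thresholds large avalanches die out on every orbit with distinct phases, and that above the last threshold every such orbit converges to the splay state (theorem \ref{thm:global}). In section \ref{sec:last} we find the last bifurcation for dcpd rise functions up to $O(1/N)$, where the earlier bounds differ by a constant (theorem \ref{thm:last}). Section \ref{sec:solvable} shows that the global threshold is optimal for $U_b$ and decides when the other critical values are global as well (theorem \ref{thm:Ub}). In section \ref{sec:order} we realize every order of the bifurcations by a convex rise function (theorem \ref{thm:order}). Section \ref{sec:disc} lists what remains open.

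\section{Oscillator Networks with Partial Reset}\label{sec:model}

\subsection{Avalanches and Reset}

We use the homogeneous all-to-all model of \cite{KT}. There are $N\ge2$ oscillators, and the pulse strength $\eps>0$ satisfies
\[
\rho:=1-(N-1)\eps>0 .
\]
Between pulses the potentials $u_i\in[0,1]$ obey $\dot u_i=F(u_i)$ with a smooth $F>0$. When an oscillator reaches the threshold $1$, we order the potentials and obtain a point of
\[
\cS=\{1=u_1\ge u_2\ge\dots\ge u_N\ge0\}.
\]
An \emph{avalanche} follows. Its size is the largest $a\le N$ such that $u_{j+1}+j\eps\ge1$ for all $0\le j<a$, and it acts by
\begin{equation}\label{eq:aval}
u_i\mapsto\begin{cases}R\big(u_i+(a-1)\eps-1\big),& i\le a,\\ u_i+a\eps,& i>a.\end{cases}
\end{equation}
The partial reset $R$ is continuous, non-decreasing and \emph{neuronal}, that is, $0\le R(\zeta)\le\zeta$. From section \ref{sec:global} on we take $R(\zeta)=c\zeta$ with $0\le c\le1$.

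The first oscillator of an avalanche is its \emph{leader}. The others are \emph{followers}, and the value of $1-u_i$ just before the avalanche is the \emph{lag} of follower $i$. By \eqref{eq:aval} the cyclic order of the oscillators is preserved and consecutive avalanches are a positive time apart. An avalanche of size $a$ lowers $\sum_iu_i$ by at least $a\rho$, so avalanches do not accumulate in finite time. An orbit is \emph{generic} if its initial potentials are pairwise distinct. They remain distinct if $R$ is strictly increasing.

\subsection{Rise Functions}

The rise function solves $U'=F(U)$, $U(0)=0$. A constant factor in $F$ only changes the unit of time, and unless stated otherwise we choose it so that $U(1)=1$. Throughout, $U$ is \emph{convex} in the sense of \cite{KT}: $U''>0$, or equivalently $F'>0$, on $[0,1]$.

A sub-threshold input $x>0$ maps the phase $\phi=U^{-1}(u)$ to $H_x(\phi)=U^{-1}(U(\phi)+x)$, and
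\begin{equation}\label{eq:H}
H_x'(\phi)=\frac{F(u)}{F(u+x)}\in(0,1).
\end{equation}
The rise function is \emph{dcpd} (decreasing the change of phase differences) if all $H_x$ are concave, and \emph{icpd} if all are convex. By \eqref{eq:H} this means that $F'/F$ is non-decreasing, respectively non-increasing. The convex conductance based leaky integrate-and-fire neuron has $F=A+Be^{\beta u}$ with $A,B,\beta>0$, and is dcpd. Both properties hold for
\[
U_b(\phi)=b^{-1}\ln\big(1+(e^b-1)\phi\big),\qquad F(u)\propto e^{\beta u},\qquad \beta=-b>0 .
\]

\subsection{Cluster Patterns}

A \emph{pattern} is a sequence $\ba=(a_1,\dots,a_m)$ of positive integers with sum $N$, continued periodically. An orbit \emph{follows} $\ba$ if its avalanche sizes are $a_1,a_2,\dots$ forever. The splay pattern is $(1,\dots,1)$. Let $\cS_\ba\subset\cS$ consist of the states whose first $m$ avalanches have sizes $a_1,\dots,a_m$. The return map $\bM:\cS_\ba\to\cS$ gives the state just before the next avalanche.

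\begin{defn}
A pattern \emph{exists} if a periodic orbit follows it. It is \emph{stable} if there is a non-empty compact set $\cK\subset\cS_\ba$ that $\bM$ maps into the interior of $\cK$ relative to $\cS$.
\end{defn}

Thus a pattern is stable if it is fired on an attractor. As in \cite{KT}, the members of a cluster have to fire together but need not have equal phases.

\section{Network Dynamics}

\subsection{Outline of the Analysis}

While an orbit follows a pattern, the lags have no influence on the leaders. We show that the firing times of the leaders converge, after which each lag obeys a map of an interval. This settles local stability. For global statements we must also control changes of pattern, and we do so by comparing two oscillators that receive the same pulses.

\subsection{Existence and Stability of Cluster States}\label{sec:local}

Extend $F$ to a smooth bounded function on $\mathbb R$ with $F'>0$ and $\inf F>0$. Then $U$ and $H_x$ are defined on $\mathbb R$ and \eqref{eq:H} persists. A \emph{formal trajectory} receives prescribed pulses at prescribed times and ignores the threshold. If the times are not increasing, the flow is run backwards between them.

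Fix a pattern $\ba$. For $t_0,\dots,t_{m-1}\in\mathbb R$ put
\begin{equation}\label{eq:psi}
\psi_0=t_0-U^{-1}\big(R((a_s-1)\eps)\big),\qquad
\psi_j=t_j-H_{a_{s+j}\eps}(t_j-\psi_{j-1}),
\end{equation}
and $G_s(t_0,\dots,t_{m-1})=1+\psi_{m-1}$. Here $t-\psi_j$ is the phase of the leader of cluster $s$ after its $j$-th input. The avalanche times of an orbit that follows $\ba$ therefore satisfy
\[
\tau_{s+m}=G_s(\tau_s,\dots,\tau_{s+m-1}).
\]
This recursion defines a map $\bG(\tau_1,\dots,\tau_m)=(\tau_{m+1},\dots,\tau_{2m})$. It commutes with time shifts, and we regard it as a map of $\mathbb R^m/\mathbb R(1,\dots,1)$ with the norm $\|\tau\|=\max_s\tau_s-\min_s\tau_s$.

The next lemma rests on the fact that perturbations of firing times are averaged. This idea is familiar from local stability theory \cite{GHC,TW}. Used globally, it needs no curvature assumption on $H_x$.

\begin{lem}\label{lem:leaders}
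On every bounded set $\bG$ has a Lipschitz constant less than one. In particular it has at most one fixed point $\tau^*$, whose intervals we denote by $\sigma_s^*=\tau^*_{s+1}-\tau^*_s$. If an orbit follows $\ba$, then $\tau^*$ exists and the intervals between the avalanches converge exponentially to the $\sigma_s^*$. The pattern exists if and only if $\tau^*$ exists and all $\sigma_s^*>0$. The splay pattern always exists.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, $d\psi_j=H'\,d\psi_{j-1}+(1-H')\,dt_j$ with $0<H'<1$. So the partial derivatives of $G_s$ are positive and sum to one, and the Jacobian of $\bG$ is a stochastic matrix with positive entries. On a bounded convex set the entries are at least some $\delta>0$. A stochastic matrix with this property multiplies $\|\cdot\|$ by at most $1-m\delta$, which proves the first claim.

Along an orbit the intervals lie in $(0,1]$. The iterates of $\bG$ are then bounded, and hence converge geometrically. For a periodic orbit the intervals must equal the $\sigma^*_s$, which are therefore positive. Conversely, if all $\sigma_s^*>0$, placing every follower on the trajectory of its leader gives a periodic orbit.

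For the splay pattern we argue as in \cite[Corollary 7]{KT}. Start from the phase $\sigma$ and apply $\phi\mapsto H_\eps(\phi)+\sigma$ exactly $N-1$ times. The result is less than $1$ for $\sigma=0$ and greater than $1$ for $\sigma=1$, so it equals $1$ for some $\sigma>0$.
\end{proof}

Let $\Psi_s(x;\tau)$ be the value at time $\tau_{s+m}$ of the formal trajectory that starts from $x$ at time $\tau_s$ and receives the pulses of the other clusters. A follower in cluster $s$ with lag $d$ returns with lag
\begin{equation}\label{eq:P}
P_s(d;\tau)=\int_{R((a_s-1)\eps-d)}^{R((a_s-1)\eps)}\partial_x\Psi_s(x;\tau)\,dx .
\end{equation}
The integrand is smooth and positive. We write $P_s(d)=P_s(d;\tau^*)$.

\begin{thm}\label{thm:local}
Let $U$ be any convex rise function and $R$ any neuronal partial reset.
\begin{enumerate}
\item[(i)] The pattern $\ba$ is stable if and only if $\tau^*$ exists and, for every $s$,
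\begin{equation}\label{eq:crit}
\sigma_s^*>0\qquad\text{and, if }a_s\ge2,\qquad P_s(d)<d\ \text{ for some }d\in(0,\eps].
\end{equation}
\item[(ii)] If $R$ is strictly increasing and some generic orbit follows $\ba$, then \eqref{eq:crit} holds with the weak inequalities $\sigma_s^*\ge0$ and $P_s(d)\le d$.
\end{enumerate}
\end{thm}

\begin{proof}
Divide the oscillators of a state $u\in\cS$ into consecutive groups of sizes $a_1,\dots,a_m$. Define $\tau_s$ successively as the time at which the first member of group $s$ reaches $1$ on the formal trajectory with pulses $a_j\eps$ at the times $\tau_j$, $j<s$. Define the lags $d_i$ of the other members at that time in the same way. Then $\tau$ and the $d_i\ge0$ are continuous functions on $\cS$. On $\cS_\ba$ they are the true times and lags, and $\bM$ acts on them by
\[
\tau\mapsto\bG(\tau),\qquad d_i\mapsto P_s(d_i;\tau).
\]

(i) Assume \eqref{eq:crit}, with $P_s(\bar d_s)<\bar d_s\le\eps$. Let $\cK$ be the set of states with $\|\tau-\tau^*\|\le\delta$ whose lags in group $s$ are at most $\bar d_s$. It is compact and contains the periodic state of lemma \ref{lem:leaders}. For small $\delta$ we have $\tau_1<\dots<\tau_{m+1}$ on $\cK$. Hence no leader is drawn into the preceding avalanche, while each follower is triggered by the pulse of its leader. Thus $\cK\subset\cS_\ba$. For small $\delta$ we also have $P_s(\bar d_s;\tau)<\bar d_s$ and $\|\bG(\tau)-\tau^*\|<\delta$ on $\cK$. Since $P_s$ is monotone in $d$, the set $\cK$ is mapped into its interior.

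Conversely, let $\cK$ be as in the definition of stability. By lemma \ref{lem:leaders} and compactness, $\tau^*$ exists and $\cK^*=\cK\cap\{\tau=\tau^*\}$ is non-empty. As $\cK^*\subset\cS_\ba$, all $\sigma^*_s$ are positive. Let $a_s\ge2$, and let $u\in\cK^*$ maximize the lag $d\le\eps$ of the first follower in group $s$. In the state $\bM(u)$ the potentials of this group are positive and exceed those of the later groups. Since $\bM(u)$ is interior to $\cK$, we can lower the potentials of all followers of the group slightly and remain in $\cK^*$. This makes the first lag larger than $P_s(d)$. Hence $0\le P_s(d)<d$.

(ii) The $\sigma_s^*$ are limits of positive numbers. Suppose that $P_s(d)>d$ on $(0,\eps]$, and let $d_k\in(0,\eps]$ be the lag of the first follower of cluster $s$ in cycle $k$. By \eqref{eq:P} and lemma \ref{lem:leaders} there are $C$ and $\theta<1$ with
\[
\ln d_{k+1}-\ln d_k\ge\ln\big(P_s(d_k)/d_k\big)-C\theta^k .
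\]
The errors are summable, so the $d_k$ are bounded away from zero. Then $\ln(P_s(d_k)/d_k)$ has a positive lower bound, and $d_k\to\infty$. This contradicts $d_k\le\eps$.
\end{proof}

\subsection{Global Desynchronization}\label{sec:global}

From now on $R(\zeta)=c\zeta$. To a convex rise function we associate
\[
\gamma(u)=\min_{u\le v\le1}\frac{F'(v)}{F(v)},\qquad
Z(u)=\exp\Big(-\int_0^u\gamma\Big),\qquad
\Phi(u)=\int_0^uZ .
\]
The function $\gamma$ is positive and non-decreasing, so $Z$ is decreasing and log-concave. If $U$ is dcpd, then $\Phi$ is a constant multiple of $U^{-1}$. Define
\begin{align*}
f_a&=\Phi\big(\rho+(a-1)\eps\big)-\Phi\big(c(a-1)\eps\big), &&1\le a\le N,\\
g_a&=\Phi\big(\rho+(a-1)\eps\big)-\Phi\big(\eps+c(a-2)\eps\big), &&2\le a\le N,\\
\mu_a&=\frac{\Phi(c(a-1)\eps)-\Phi(c(a-2)\eps)}{\Phi(\rho+(a-1)\eps)-\Phi(\rho+(a-2)\eps)}, &&2\le a\le N.
\end{align*}
The difference $f_a-f_{a-1}$ has the sign of $1-\mu_a$. Note also that $f_1$ does not depend on $c$ and that $g_a$ is non-increasing in $c$.

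\begin{lem}\label{lem:f}
\begin{enumerate}
\item[(a)] $\mu_a$ is non-decreasing in $a$. Hence $f_p\ge\min(f_1,f_n)$ for $1\le p\le n\le N$.
\item[(b)] There are numbers $0<c^{(N)}<\dots<c^{(2)}<1$ such that $\mu_a-1$ has the sign of $c-c^{(a)}$.
\item[(c)] $g_2<f_1$ and $g_a\le f_a$. If $\mu_a\ge1$ and $a<N$, then $g_{a+1}\le g_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) $\mu_a$ is the mean over $[(a-2)\eps,(a-1)\eps]$, with weight $Z(\rho+x)$, of
\[
w(x)=\frac{cZ(cx)}{Z(\rho+x)} .
\]
For $c>0$ we have $(\ln w)'=\gamma(\rho+x)-c\gamma(cx)\ge(1-c)\gamma(0)$. So $w$ and $\mu_a$ are non-decreasing, strictly so for $0<c<1$. The sequence $f_a$ is therefore unimodal.

(b) By Pr\'ekopa's theorem \cite{Pr}, integrating a log-concave function over one of its variables gives a log-concave function. Apply this to $Z(u)$ times the indicator of the convex set $\{(c,u):0\le c\le1,\ c(a-2)\eps\le u\le c(a-1)\eps\}$. It follows that $\mu_a$ is log-concave in $c$. Since it vanishes at $c=0$ and exceeds $1$ at $c=1$, it takes the value $1$ exactly once. The ordering follows from the strict monotonicity in (a).

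(c) The first claim holds because $Z$ is decreasing, and the second because $c\le1$. The numerator and denominator of $\mu_a$ are integrals of $Z$ over two intervals, and each endpoint of the first lies to the left of the corresponding endpoint of the second. Shifting an interval by $\eps$ multiplies the integral by the $Z$-weighted mean of $Z(u+\eps)/Z(u)$. This quotient is non-increasing in $u$, so shifting both intervals does not decrease the ratio of the integrals. The shifted ratio is at least $1$ exactly when $g_{a+1}\le g_a$.
\end{proof}

For dcpd rise functions, $\mu_a\le1$ is the first of the necessary conditions in \cite[Theorem 14]{KT}. For $U_b$ the numbers $c^{(a)}$ are the critical values of \cite[Proposition 16]{KT}. The next lemma extends one of the comparison inequalities of \cite[Lemma 13]{KT} to all convex rise functions.

\begin{lem}\label{lem:comp}
Two oscillators start at potentials $x\ge y$, receive the same pulses of total strength $X$ without firing, and arrive at $x'$ and $y'$. Then
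\[
\Phi(x'-X)-\Phi(x)\ \ge\ \Phi(y'-X)-\Phi(y),
\]
with equality if $U=U_b$.
\end{lem}

\begin{proof}
Let $X(t)$ be the input received up to time $t$. For either oscillator, $\Phi(u(t)-X(t))$ is unchanged by pulses and grows at the rate $F(u)Z(u-X(t))$ between them. The logarithmic derivative of this rate with respect to $u$ is $F'(u)/F(u)-\gamma(u-X(t))$. It is non-negative, and it vanishes for $U_b$.
\end{proof}

Number the spikes $1,2,\dots$ in cyclic order, so that spikes $i$ and $i+N$ come from the same oscillator, which we call oscillator $i$. Each avalanche is then an interval of integers.

\begin{defn}
An avalanche $[i+N,i+N+a)$ with $i\ge1$ is a \emph{merger} if $[i,i+a)$ is not contained in a single avalanche. An avalanche $[i,i+a)$ \emph{splits at} $j$, where $0<j<a$, if spike $i+j+N$ leads an avalanche.
\end{defn}

\begin{lem}\label{lem:merge}
\begin{enumerate}
\item[(a)] If a merger of size $a$ occurs, then $g_n>f_1$ for some $n$ with $a\le n\le N$.
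\item[(b)] If $U=U_b$ and an avalanche of size $a$ splits at $j$, then $f_{a-j}>f_a$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:aval}, the $k$-th last member of an avalanche is reset to at least $c(k-1)\eps$, with equality for the leader.

(a) Let $[i+N,i+N+a)$ be the merger, let $[j,j+p)$ be the avalanche containing spike $i+a-1$, and put $n=j+p-i$. Since $i<j<i+N$ and spike $i+N$ leads an avalanche, we have $p<n$ and $a\le n\le N$. Spike $i$ is the $k$-th last of its avalanche for some $k\le n-1$. Just after the avalanche $[j,j+p)$, the oscillators $i$ and $j$ thus have potentials
\begin{equation}\label{eq:m1}
x>\big(c(k-1)+n-k\big)\eps\ge\eps+c(n-2)\eps,\qquad y=c(p-1)\eps .
\end{equation}
Both then receive the input $X=(N-n)\eps$. Just before the merger, in which both take part, they are at
\begin{equation}\label{eq:m2}
x'=1,\qquad y'\ge1-(n-p)\eps .
\end{equation}
Lemma \ref{lem:comp} gives $g_n>f_p$. Hence $f_n>f_p$, and lemma \ref{lem:f}(a) yields $f_p\ge f_1$.

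(b) Just after the avalanche $[i,i+a)$, the oscillators $i$ and $i+j$ are at
\begin{equation}\label{eq:s1}
x=c(a-1)\eps,\qquad y\ge c(a-j-1)\eps .
\end{equation}
Let spike $i+N$ be preceded by $k\ge0$ spikes in its avalanche. Before that avalanche both oscillators receive $X=(N-a-k)\eps$. The first needs at most $k$ further pulses to fire, and the second does not fire after $k+j$ of them. So they arrive at
\begin{equation}\label{eq:s2}
x'\ge1-k\eps,\qquad y'<1-(k+j)\eps .
\end{equation}
Equality in lemma \ref{lem:comp} gives $f_a<f_{a-j}$.
\end{proof}

\begin{thm}\label{thm:global}
Let $U$ be any convex rise function.
\begin{enumerate}
\item[(i)] Let $2\le a\le N$. If $c>c^{(a)}$ and $g_a\le f_1$, then every generic orbit has only finitely many avalanches of size at least $a$.
\item[(ii)] If $c>c^{(2)}$, then every generic orbit eventually fires single spikes only and converges exponentially to the splay state.
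\end{enumerate}
\end{thm}

\begin{proof}
(i) By lemma \ref{lem:f}, $\mu_n>1$ and $g_n\le f_1$ for all $n\ge a$. By lemma \ref{lem:merge} there are no mergers of size at least $a$.

Let $n$ be the largest size that occurs infinitely often, and suppose that $n\ge a$. If $i$ is large and $[i+N,i+N+n)$ is an avalanche, then $[i,i+n)$ lies in a single avalanche, which has size at most $n$. So $[i,i+n)$ is itself an avalanche. Some residue of $i$ modulo $N$ occurs infinitely often. Consequently one fixed group of $n$ oscillators forms an avalanche in every sufficiently late cycle.

Let $d,d'\in(0,\eps]$ be the lags of its first follower in two consecutive cycles. Put $x_0=(n-1)\eps$ and $\Delta(d)=\int_{x_0-d}^{x_0}Z(\rho+x)\,dx$. Apply lemma \ref{lem:comp} to the leader and this follower, with $X=(N-n)\eps$. Since $w$ is non-decreasing,
\begin{equation}\label{eq:grow}
\Delta(d')\ \ge\ \int_{x_0-d}^{x_0}w(x)Z(\rho+x)\,dx\ \ge\ \mu_n\Delta(d).
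\end{equation}
Thus $\Delta(d)$ grows geometrically, which contradicts $d\le\eps$.

(ii) The hypothesis $g_2\le f_1$ always holds. By (i) the orbit eventually follows the splay pattern, and by lemma \ref{lem:leaders} its intervals converge exponentially. The state at a spike is a smooth function of the preceding $N$ intervals.
\end{proof}

For dcpd rise functions, part (ii) says that the whole network desynchronizes as soon as the necessary condition of \cite{KT} fails for pairs. For weak coupling the same estimates show that the local criterion also describes all long-term behavior.

\begin{prop}\label{prop:weak}
Fix $N$ and a convex $U$. If $\eps$ is sufficiently small, then for all $c\in[0,1]$ every orbit eventually follows a pattern. If $c>0$ and the orbit is generic, this pattern satisfies \eqref{eq:crit} with weak inequalities.
\end{prop}

\begin{proof}
Put $c_0=F(0)/F(1)$ and $c_1=c_0-(1-c_0)/N$. Consider two oscillators that start within $O(\eps)$ of $0$ and receive the same input $O(\eps)$ until the upper one is within $O(\eps)$ of $1$. By \eqref{eq:H} their phase difference changes by a factor $1+O(\eps)$. So their potential difference is multiplied by $1/c_0+O(\eps)$.

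In a merger, by \eqref{eq:m1} and \eqref{eq:m2}, this difference goes from more than $(1+c(l-1))\eps$ to at most $l\eps$, where $l=n-p<N$. For small $\eps$ this is impossible if $c\ge c_1$. In a split, by \eqref{eq:s1} and \eqref{eq:s2}, which hold for every $U$, it goes from at most $cj\eps$ to more than $j\eps$. This is impossible if $c\le c_1$. So after the first cycle either all leaders remain leaders or all followers remain followers. In both cases the set of leaders is eventually constant. The last claim is theorem \ref{thm:local}(ii).
\end{proof}

\subsection{The Last Bifurcation in Large Networks}\label{sec:last}

Fix $U$ and the total coupling $E=N\eps\in(0,1)$, and let $N\to\infty$. For a dcpd rise function, the sufficient and the necessary condition of \cite[Theorem 14]{KT} for a pair become
\[
c\le\frac{F(E)}{F(1)}\qquad\text{and}\qquad c\le\frac{F(0)}{F(1-E)} .
\]
These bounds differ unless $U=U_b$. The exact value involves the mean input $I>0$ of the asynchronous state (cf.\ \cite{AV}). Define $I$ and $c_*$ by
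\begin{equation}\label{eq:cstar}
\int_0^1\frac{I\,du}{F(u)+I}=E,\qquad c_*=\frac{F(0)+I}{F(1)+I}.
\end{equation}

\begin{thm}\label{thm:last}
Let $U$ be convex and dcpd. There is a constant $C=C(U,E)$ such that the following holds for all large $N$. For $c\ge c_*+C/N$ no pattern other than the splay pattern is stable. For $c=c_*-C/N$ the pattern $(2,1,\dots,1)$ is stable.
\end{thm}

\begin{proof}
The second claim is proved in appendix \ref{app}. In the proof of the first, all constants depend only on $U$ and $E$.

Fix $\bar c<1$ larger than $c_*$ and $Z(1-E)$. Since $\mu_2\to c/Z(1-E)$, theorem \ref{thm:global} settles the case $c\ge\bar c$ for large $N$. So let $c_*<c\le\bar c$, and define $J>I$ by
\[
c\,\big(F(1)+J\big)=F(0)+J .
\]
Then $J$ stays in a compact subset of $(0,\infty)$.

Consider the periodic orbit of an existing pattern other than the splay pattern. Its period is $T\le1$. Let $\lambda_s=\int F'(u)\,dt$, taken along one cycle of the leader of cluster $s$. If $v$ is a second trajectory with the same inputs, then $u-v$ is unchanged by pulses, and $\frac{d}{dt}\ln|u-v|=F'(u)+O(|u-v|)$ between them. A distance of order $\eps$ is therefore multiplied by $e^{\lambda_s+O(\eps)}$ during the cycle. In particular
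\begin{equation}\label{eq:dist}
P_s(d)=c\,d\,e^{\lambda_s+O(\eps)}\qquad(0<d\le\eps).
\end{equation}
It suffices to find $s$ with $a_s\ge2$ and $\lambda_s\ge\ln(1/c)+\kappa(c-c_*)$, for a constant $\kappa>0$.

Let $L$ be a quantity that grows at rate $J$ between avalanches and drops by $a_s\eps$ at avalanche $s$, from $L_s^-$ to $L_s^+$. In one period it gains $D=JT-E$. Along the cycle of leader $s$, regard $L$ as a function of its potential $u\in[r,1]$, where $r=c(a_s-1)\eps$, and give it slope $-1$ across the jumps. Then $L(r)=L_s^+$, $L(1)=L^-_{s+m}$ and
\begin{equation}\label{eq:dt}
dt=\frac{du+dL}{F(u)+J}.
\end{equation}
For smooth $\chi$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_r^1\chi\,dL=\chi(r)(D+a_s\eps)+\int_r^1\big(L(1)-L(u)\big)\chi'(u)\,du .
\end{equation}

\emph{Step 1: $L$ drifts upwards.} Choose $s$ to minimize the periodic sequence $L_s^+-sD/m$. Along the cycle of this leader, $L(1)-L(u)\le a_s\eps+D^+$, where $D^+=\max(D,0)$. The function $z=J/(F+J)$ is decreasing and less than $1$. It satisfies $cz(0)=z(1)$, so that $\int_0^rz\le rz(0)\le a_s\eps z(1)$. By \eqref{eq:dt} and \eqref{eq:parts},
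\begin{align*}
E+D=JT&\ge\int_0^1z-a_s\eps z(1)+z(r)(D+a_s\eps)-\big(z(r)-z(1)\big)(a_s\eps+D^+)\\
&=\int_0^1z+z(r)(D-D^+)+z(1)D^+\ \ge\ \int_0^1z+D-D^+ .
\end{align*}
Hence $D^+\ge\int_0^1z-E$. By \eqref{eq:cstar} the right side vanishes at $c=c_*$, and its derivative in $c$ is positive on $[c_*,\bar c]$. Thus $D\ge\kappa_1(c-c_*)$ with a constant $\kappa_1>0$.

\emph{Step 2: records expand.} Call $s\in\mathbb Z$ a \emph{record} if $L_s^-\ge L_j^-$ for all $j\le s$. Records exist because $D>0$. If $s$ is a record, so is $s+m$, and hence $L(u)\le L(1)$ along the cycle of leader $s$. Because $U$ is dcpd, the function
\[
\xi=\frac{F'}{F+J}=\frac{F'}{F}\cdot\frac{F}{F+J}
\]
is non-decreasing. In particular $\int_0^r\xi\le a_s\eps\,\xi(r)$. By \eqref{eq:dt} and \eqref{eq:parts}, every record satisfies
\begin{equation}\label{eq:rec}
\lambda_s\ge\int_r^1\xi+\xi(r)(D+a_s\eps)\ge\int_0^1\xi+\xi(0)D\ge\ln\frac1c+\kappa(c-c_*).
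\end{equation}

\emph{Step 3: some record has $a_s\ge2$.} Suppose that $s$ is a record with $a_s=1$ and that $s+1$ is not a record. Then $J\sigma_s^*<\eps$. The distance between the leaders $s$ and $s+1$ is at least $\eps+F(0)\sigma_s^*$ just after avalanche $s+1$. It is at most $\eps+F(1)\sigma_s^*$ just before avalanche $s+m$. It does not decrease in between, so it is of order $\eps$ throughout. Omitting the first interval $\sigma_s^*=O(\eps)$ from the cycle changes $\lambda_s$ by $O(\eps)$. Therefore
\[
e^{\lambda_s+O(\eps)}\le\frac{\eps+F(1)\sigma_s^*}{\eps+F(0)\sigma_s^*}<\frac{J+F(1)}{J+F(0)}=\frac1c .
\]
This contradicts \eqref{eq:rec} if $c\ge c_*+C/N$ with $C$ large. So a record of size one is always followed by another record. Proceeding in this way we reach a record with $a_s\ge2$. By \eqref{eq:dist} and \eqref{eq:rec} it violates \eqref{eq:crit} if $C$ is large.
\end{proof}

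\subsection{Exact Global Thresholds -- The Solvable Example}\label{sec:solvable}

Let $U=U_b$ and $q=e^{-\beta\eps}$. Then $Z(u)=e^{-\beta u}$ and $g_a=qf_{a-1}$. We first compute the intervals of a pattern. Rescale time so that $F(u)=e^{\beta(u-1)}/\beta$, and put
\begin{equation}\label{eq:Y}
Y(u)=1+\int_u^1\frac{dv}{F(v)},\qquad K_a=q^{N-a}\,Y\big(c(a-1)\eps\big).
\end{equation}
The variable $Y=e^{\beta(1-u)}$ decreases at unit speed and is multiplied by $q$ at each pulse. The leader of cluster $s$ thus returns to threshold after the intervals $\sigma_s,\dots,\sigma_{s+m-1}\ge0$ exactly if
\[
K_{a_s}-1=\Sigma_s:=\sum_{j=0}^{m-1}\sigma_{s+j}\,q^{a_{s+j+1}+\dots+a_{s+m-1}} .
\]
For periodic intervals, $\Sigma_{s+1}-q^{a_s}\Sigma_s=(1-q^N)\sigma_s$. The only periodic solution of $x_{s+1}=q^{a_s}x_s$ is zero. So the return conditions are equivalent to
\begin{equation}\label{eq:sigma}
(1-q^N)\sigma_s^*=(K_{a_{s+1}}-1)-q^{a_s}(K_{a_s}-1)\qquad\text{for all }s.
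\end{equation}
Since $q^a(K_a-1)=\beta e^\beta q^Nf_a$, the right side has the sign of $f_{a_{s+1}}-q^{a_{s+1}}f_{a_s}$.

\begin{thm}\label{thm:Ub}
Let $U=U_b$ with $b<0$.
\begin{enumerate}
\item[(i)] A pattern exists if and only if $f_{a_{s+1}}>q^{a_{s+1}}f_{a_s}$ for all $s$. It is stable if and only if, in addition, $c<c^{(a_s)}$ whenever $a_s\ge2$.
\item[(ii)] All generic orbits converge to the splay state if and only if $c>c^{(2)}$. For $c\le c^{(2)}$, avalanches of size at least two recur forever on a non-empty open set of initial states.
\item[(iii)] Suppose that $g_N\le f_1$ at $c=c^{(N)}$. Then for every $c$ all orbits eventually follow a pattern. For each $a\ge2$, avalanches of size at least $a$ recur forever on a non-empty open set if $c\le c^{(a)}$, and on no generic orbit if $c>c^{(a)}$.
\item[(iv)] Suppose that $g_N>f_1$ at $c=c^{(N)}$, and let $c>c^{(N)}$ be sufficiently close to $c^{(N)}$. Then every generic orbit with an avalanche of size $N$ has infinitely many avalanches of size $N$ and infinitely many of size one. So both conclusions of (iii) fail.
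\end{enumerate}
\end{thm}

\begin{proof}
(i) The existence criterion follows from \eqref{eq:sigma}. For $U_b$ the first inequality in \eqref{eq:grow}, with $n=a_s$ and $d'=P_s(d)$, is an equality. The second is an equality at $d=\eps$. So $P_s(d)<d$ for some $d\in(0,\eps]$ exactly if $\mu_{a_s}<1$. This recovers the critical values of \cite{KT}.

(ii) In view of theorem \ref{thm:global}, let $c\le c^{(2)}$. Call a size $a$ \emph{good} if $a\ge2$ and $f_a\ge f_1$. Then $2$ is good. Let $[i,i+a)$ be an avalanche of good size with $i+a>N$. We claim that the avalanche containing spike $i+a-1+N$ has a good size $a'$.

If it is a merger, then $a'\ge2$, and $f_n\ge g_n>f_1$ for some $n\ge a'$. So $f_{a'}\ge f_1$ by lemma \ref{lem:f}(a). Otherwise it equals $[i+j+N,i+a+N)$ with $0\le j<a$. Then either $a'=a$, or lemma \ref{lem:merge}(b) gives $f_{a'}>f_a\ge f_1$, which also forces $a'\ge2$. This proves the claim.

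To start the induction, take $u_j=1-(j-1)(\eps+\delta)$ for $j<N$ and $u_N=u_{N-1}$, with $\delta>0$ small. Potential differences do not decrease under the flow, so the first $N-2$ spikes are single, and the next two occur together at a time $O(\delta)$. Oscillator $1$ then has potential at most $(N-1)\eps+O(\delta)<1$. Hence $[N-1,N+1)$ is an avalanche, for this state and for all nearby ones.

(iii) For $c\le c^{(N)}$ the sequence $f_a$ is non-decreasing, so no avalanche splits. The set of leaders is then eventually constant, and an avalanche of size $N$ repeats forever. All states near $(1,\dots,1)$ start with one.

At $c=c^{(N)}$ we have $g_n=qf_{n-1}\le qf_{N-1}=g_N\le f_1$. Since $g_2<f_1$ and $g_n$ decreases strictly in $c$ for $n\ge3$, it follows that $g_n<f_1$ for all $n$ when $c>c^{(N)}$. There are then no mergers, so the set of leaders is again eventually constant, and theorem \ref{thm:global} applies whenever $c>c^{(a)}$.

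Finally let $c^{(N)}<c\le c^{(a)}$. Then $a<N$ and $qf_a<f_1\le f_a$, so the pattern $\ba=(a,1,\dots,1)$ exists by (i). As in the proof of theorem \ref{thm:local}, $\cS_\ba$ contains a neighborhood of its periodic state. Orbits starting there have neither mergers nor splits, and so they follow $\ba$.

(iv) Here $N\ge3$, because $g_2<f_1$. At $c=c^{(N)}$ we have $f_1<\dots<f_{N-1}=f_N$. For slightly larger $c$, therefore,
\[
\max_{j\le N-2}f_j<f_N<f_{N-1},\qquad qf_{N-1}>f_1 .
\]
By lemma \ref{lem:merge}(b), an avalanche of size $N-1$ cannot split, and one of size $N$ can split only at $j=1$. So every avalanche of size at least $N-1$ is followed either by one of size $N$, or by a single spike and then an avalanche of size at least $N-1$. If the size one occurred only finitely often, the orbit would eventually follow $(N)$. This is excluded by \eqref{eq:grow}. If the size $N$ occurred only finitely often, the orbit would eventually follow $(N-1,1)$. This is excluded by lemma \ref{lem:leaders}, since \eqref{eq:sigma} would give a negative limiting interval.
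\end{proof}

\begin{rem}
The network simulated in \cite{KGT,KT}, with $N=50$, $b=-3$ and $\eps=0.0175$, falls under (iv). At $c=0.1$ one finds $\mu_N>1.5$, $\beta g_N>0.68$ and $\beta f_1<0.35$. Hence $c^{(N)}<0.1$, and $g_N>f_1$ at $c^{(N)}$. Kirst and Timme proposed alternating break-up and absorption as an explanation for irregular firing that they observed with another rise function. Part (iv) proves that such an alternation occurs. It also shows that the hypothesis $g_a\le f_1$ cannot be dropped from theorem \ref{thm:global}(i).
\end{rem}

\begin{rem}\label{rem:example}
The splay state can be the only stable pattern without being almost globally attracting. Take $N=3$, $\beta=\ln17$, $q=1/4$ and $c=1/2$. Then $68\beta\,(f_1,f_2,f_3)=(4,18,13)$. The pattern $(3)$ is unstable and $(2,1)$ does not exist. But $c<c^{(2)}$, so an open set of states never becomes asynchronous.
\end{rem}

\section{Sensitivity of the Order of Bifurcations}\label{sec:order}

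For $U_b$, larger clusters lose stability before smaller ones. The explanation given in \cite{KGT,KT} is that they receive less sub-threshold input and have a larger excess at reset. This suggests that the order is the same for all convex rise functions. In fact it can be prescribed freely by changing $U_b$ near the reset potential.

\begin{thm}\label{thm:order}
Let $\pi$ be any permutation of $\{2,\dots,N\}$. There are a convex rise function, a coupling $\eps$ and numbers $c_2,\dots,c_N\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $c\in[0,1]$, an existing pattern is stable if and only if $c<c_{a_s}$ whenever $a_s\ge2$.
\item[(ii)] All patterns exist for $c$ in an open interval that contains $c_2,\dots,c_N$.
\item[(iii)] $c_a<c_{a'}$ if and only if $\pi(a)<\pi(a')$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a smooth $\eta:[0,N-1]\to[0,N]$ that equals $\pi(a)$ on $[a-2+\frac1{4N},a-1]$ for each $a$. Its mean over $[a-1-\delta,a-1]$ is within $1/4$ of $\pi(a)$ for all $0<\delta\le1$. Fix $\kappa>0$ with $\kappa|\eta'|<1/2$. The formula
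\[
h(v/e)=(1-1/e)v+\kappa\eta(v)\qquad(0\le v\le N-1)
\]
defines an increasing function. Extend it to a smooth function on $[0,\infty)$ that satisfies $h'>-1$ and vanishes beyond some $B$. For small $\eps$ let, up to the unit of time,
\[
F(u)=\exp\big(u-1+\eps h(u/\eps)\big).
\]
Then $F'>0$, the function $\ln F$ is Lipschitz uniformly in $\eps$, and $F(u)=e^{u-1}$ for $u\ge B\eps$.

Define $Y$ and $K_a$ by \eqref{eq:Y} with $q=e^{-\eps}$. Formula \eqref{eq:sigma} remains valid provided that all sub-threshold pulses are received at potentials $u\ge B\eps$. Since $Y(u)=e^{1-u}+O(\eps^2)$, it gives
\[
N\sigma_s^*=e(1-c)(a_{s+1}-a_s)+(e-1)a_s+O(\eps).
\]
At $c=1/e$ the main term is $(e-1)a_{s+1}$. So there is an open interval $W\ni1/e$, independent of $\eps$, on which these numbers are bounded below by a positive constant. For small $\eps$ every oscillator then leaves $[0,B\eps]$ before it receives a pulse, as required. Hence all patterns exist for $c\in W$.

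Let $c\in W$ and $a_s=a$. Differences in $Y$ are multiplied by $q^{N-a}$ between reset and return. Therefore $P_s(d)<d$ is equivalent to
\[
Q_a(c,d):=q^{N-a}\int_0^d\frac{c\,dx}{F\big(c((a-1)\eps-x)\big)}\Bigg/\int_0^d\frac{dx}{F(1-x)}\ <\ 1 .
\]
This condition does not involve the other clusters. For small $\eps$ the function $c\mapsto c/F(cx)$ is increasing for all $x\le(N-1)\eps$, and so $Q_a$ is increasing in $c$. Expanding the exponentials gives, uniformly in $c\in W$ and $0<\delta\le1$,
\[
\ln Q_a(c,\delta\eps)=\ln(ec)-\eps\Big(N-1+\frac1\delta\int_{a-1-\delta}^{a-1}\big(h(cv)-(1-c)v\big)\,dv\Big)+O(\eps^2).
\]
Thus the set of $c\in W$ for which $Q_a(c,d)<1$ for some $d\in(0,\eps]$ has the form $W\cap\{c<c_a\}$, with $c_a=1/e+O(\eps)$. For $c=1/e+O(\eps)$ the integrand is $\kappa\eta(v)+O(\eps)$. Consequently
\[
\big|\ln(ec_a)-\eps\big(N-1+\kappa\pi(a)\big)\big|\le\kappa\eps/4+O(\eps^2),
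\]
which proves (iii) for small $\eps$.

Theorem \ref{thm:local} now gives (i) for $c\in W$. For $c\notin W$, the estimate in the proof of proposition \ref{prop:weak}, which uses only the Lipschitz constant of $\ln F$, shows that $P_s(d)/d=ec+O(\eps)$ for every existing pattern. This gives (i) in the remaining cases.
\end{proof}

The expansion is uniform in $d$. The same order therefore results if one tests only the extreme lag $d=\eps$, as is done for $U_b$ in \cite{KGT,KT}.

\section{Discussion}\label{sec:disc}

For convex rise functions, the stability of a cluster state is decided by one timing vector and one interval map for each cluster. No assumption on the third derivative of $U$ is needed. Every convex rise function also has a range $c^{(2)}<c\le1$ in which the network becomes asynchronous from all initial states with distinct phases, and for $U_b$ this range cannot be enlarged.

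Two natural strengthenings of the picture of sequential desynchronization are false. The bifurcations need not be ordered by cluster size (theorem \ref{thm:order}). And avalanches of a given size can recur indefinitely after all cluster states containing that size have become unstable or ceased to exist (theorem \ref{thm:Ub}(iv) and remark \ref{rem:example}).

Some questions are not settled here. For rise functions other than $U_b$, the value $c^{(2)}$ is only an upper bound for the onset of global asynchrony. In particular, theorem \ref{thm:last} concerns stable patterns and does not assert global convergence above $c_*$. We have no counterpart of the formula \eqref{eq:cstar} for icpd rise functions. In case (iv) of theorem \ref{thm:Ub} we have not determined the exact thresholds for recurrent avalanches of size $a\ge3$, nor whether the alternation of splits and mergers is periodic or chaotic.

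\appendix

\section{The State with a Single Pair}\label{app}

We prove the second claim of theorem \ref{thm:last}. Only convexity is used. Let $\ba=(2,1,\dots,1)$, $m=N-1$ and $\tau_s^0=s\eps/I$ for $s\ge1$. Let $\bar u$ solve $\dot u=F(u)+I$ with $\bar u(0)=0$. By \eqref{eq:cstar}, $\bar u(E/I)=1$. All estimates are uniform in $N$ and $c\in[0,1]$.

\subsection{Firing Times}

A leader that receives its pulses at the times $\tau_j^0$ alternates between steps of length $\eps/I$ of the flows $\dot u=F(u)$ and $\dot u=I$. Each double step differs from the flow of $F+I$ by $O(\eps^2)$. The reset value and the pulse of the pair contribute a further $O(\eps)$. By Gronwall's inequality the trajectory stays within $O(\eps)$ of $\bar u(t-\tau_s^0)$, and so
\begin{equation}\label{eq:cons}
G_s(\tau^0_s,\dots,\tau^0_{s+m-1})=\tau^0_{s+m}+O(\eps).
\end{equation}

Since $0<H_x(\phi)-\phi\le x/\inf F$, bounded times $t_j$ in \eqref{eq:psi} give phases and values of $G_s$ that are bounded uniformly in $N$. Then $1-H'$ lies between two positive multiples of $\eps$. For arguments in a fixed bounded interval there is thus a $\kappa\in(0,1)$ with
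\[
\partial G_s/\partial t_0\ge\kappa,\qquad \partial G_s/\partial t_j\ge\kappa\eps .
\]
It follows that $\partial\tau_{m+s}/\partial\tau_j\ge\kappa^2\eps$ for $1\le j,s\le m$. The dependence is direct if $j\ge s$ and passes through $\tau_{m+j}$ if $j<s$. On the unit ball about $\tau^0$, the map $\bG$ therefore has Lipschitz constant at most $1-m\kappa^2\eps\le1-\kappa^2E/2$.

By \eqref{eq:cons}, the errors $e_s=|\bG(\tau^0)_s-\tau^0_{m+s}|$ satisfy $e_s\le O(\eps)+(1-\kappa)\max_{j<s}e_j$. Hence they are all $O(\eps)$. The contraction principle now gives a fixed point with $\tau_s^*=\tau_s^0+O(\eps)$ over any bounded number of cycles. In particular $\sigma_s^*=O(\eps)$.

\subsection{Existence and Stability}

Each $\psi_j$ in \eqref{eq:psi} is $1$-Lipschitz in the maximum norm of the times. So the formal trajectories of the leaders at $\tau^*$ also stay within $O(\eps)$ of $\bar u$. As $\sum_s|\sigma^*_s|=O(1)$, we obtain, whatever the signs of the $\sigma_s^*$,
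\[
\lambda_s=\int_0^{E/I}F'(\bar u)\,dt+O(\eps)=\ln(1/c_*)+O(\eps).
\]
Distances of order $\eps$ are thus multiplied by $1/c_*+O(\eps)$ during a cycle.

Up to $O(\eps^2)$, the potentials of the leaders $s$ and $s+1$ differ by $(ca_s+(1-c)a_{s+1})\eps+F(0)\sigma_s^*$ just after avalanche $s+1$, and by $a_s\eps+F(1)\sigma_s^*$ just before avalanche $s+m$. Using $c_*F(1)-F(0)=(1-c_*)I$, we conclude that
\[
(1-c_*)I\,\sigma_s^*=\big((1-c)a_{s+1}+(c-c_*)a_s\big)\eps+O(\eps^2).
\]
For $c$ near $c_*$ and large $N$ all $\sigma_s^*$ are positive, so the pattern exists. By \eqref{eq:dist}, $P_1(d)/d=c/c_*+O(\eps)$. This is less than one for $c=c_*-C/N$ with $C$ large, and theorem \ref{thm:local} shows that the pattern is stable. \qed

\begin{thebibliography}{99}

\bibitem{AV} L.~F. Abbott and C.~van Vreeswijk. Asynchronous states in networks of pulse-coupled oscillators. \emph{Phys. Rev. E}, 48:1483--1490, 1993.

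\bibitem{CDRZ} J.~A. Carrillo, X.~Dou, P.~Roux, and Z.~Zhou. Classical solutions of a mean field system for pulse-coupled oscillators: long time asymptotics versus blowup. arXiv:2404.13703, 2024.

\bibitem{GHC} W.~Gerstner, J.~L. van Hemmen, and J.~D. Cowan. What matters in neuronal locking? \emph{Neural Comput.}, 8:1653--1676, 1996.

\bibitem{KGT} C.~Kirst, T.~Geisel, and M.~Timme. Sequential desynchronization in networks of spiking neurons with partial reset. \emph{Phys. Rev. Lett.}, 102:068101, 2009.

\bibitem{KT} C.~Kirst and M.~Timme. Partial reset in pulse-coupled oscillators. \emph{SIAM J. Appl. Math.}, 70:2119--2149, 2010. Statement numbers refer to the preprint arXiv:0812.1786.

\bibitem{MHMS} A.~Mauroy, J.~M. Hendrickx, A.~Megretski, and R.~Sepulchre. Global analysis of firing maps. In \emph{Proc. 19th Int. Symp. on Mathematical Theory of Networks and Systems}, Budapest, 2010.

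\bibitem{MS08} A.~Mauroy and R.~Sepulchre. Clustering behaviors in networks of integrate-and-fire oscillators. \emph{Chaos}, 18:037122, 2008.

\bibitem{MS13} A.~Mauroy and R.~Sepulchre. Global analysis of a continuum model for monotone pulse-coupled oscillators. \emph{IEEE Trans. Automat. Control}, 58:1154--1166, 2013.

\bibitem{MS90} R.~E. Mirollo and S.~H. Strogatz. Synchronization of pulse-coupled biological oscillators. \emph{SIAM J. Appl. Math.}, 50:1645--1662, 1990.

\bibitem{OK} K.~P. O'Keeffe. Arithmetic of the sync basin for pulse-coupled oscillators. arXiv:2609.01668, 2026.

\bibitem{Pr} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{TW} M.~Timme and F.~Wolf. The simplest problem in the collective dynamics of neural networks: is synchrony stable? \emph{Nonlinearity}, 21:1579--1599, 2008.

\end{thebibliography}

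\end{document}
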